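\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bq}{\mathbf q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
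\newcommand{\ve}{\varepsilon}
\newcommand{\bX}{\overline X}
\newcommand{\bD}{\dot\triangle}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rot}{rot}

\title{Equivariant cyclic quantum Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every marked surface and every root of unity $q^2$, we construct the cyclic quantum Teichm\"uller theory as a holomorphic family that is equivariant under the mapping class group. The pentagon relation holds without a phase, and the intertwiners extend across the loci where intermediate flips are singular. The only anomaly is an explicit power of a constant $\zeta$ with $\zeta^{24}=q^{-2}$. The construction extends to all skew-symmetric cluster varieties.

We also classify the holomorphic normalizations of the cyclic quantum dilogarithm that satisfy the pentagon relation. For $q^2\ne1$, none of them is defined on the Fermat curve and none removes the anomaly. As an application, we refine the quantum trace of a mapping class from an absolute value to a complex number.
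\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum Teichm\"uller theory assigns a vector space to each ideal triangulation of a marked surface $\Sigma$ and an operator to each flip. If the quantum parameter is a root of unity, the spaces are finite-dimensional, but the operators depend on a classical background, namely a $PSL_2(\bC)$-local system. A mapping class moves the background. The counterpart of a representation of the mapping class group is therefore an equivariant family of vector spaces, and the scalar factors of the flip operators become part of the problem.

\subsubsection*{The theory at a fixed background}
Let $q^2$ have odd order $N$. Developing ideas of Kashaev \cite{Kas98,Kas00}, Ishibashi \cite[Theorem 2]{Ish25} constructed a projective representation of the dotted Ptolemy groupoid from the cyclic quantum dilogarithm \cite{FK}. Its input is a \emph{global coefficient}, a compatible system of points on the Fermat curve. In the correction \cite{Ish26} he showed that the pentagon relation in general carries an $N$-th root of unity. He also showed that a suitable choice of further lifts removes this factor, over any background at which no cross ratio of any triangulation equals $-1$. This is an existence statement for one background at a time. It does not make the lifts compatible with mapping classes, and the resulting invariants are absolute values of traces.

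\subsubsection*{Families}
For $q^2=e^{2\pi i/N}$, McPhail-Snyder \cite{MS} obtained a pentagon identity of meromorphic functions from Faddeev's quantum dilogarithm. He suggested that it should remove the phases in \cite{Ish25} and extend to other mutation sequences. Suen and Yau \cite{SY} use the same function to glue vector bundles on cluster varieties along the mutation tree. They work at the parameters $q=e^{\pi i/kD}$, under a non-degeneracy assumption that excludes punctured surfaces.

\medskip
\noindent\textbf{Aim of the paper.}
We construct the equivariant family for all surfaces and all roots of unity, determine its anomaly exactly, and show that the normalization we use is essentially the only possible one.

\subsection{The dilogarithm and its pentagon relation}
Let $q^2$ have any order $N\ge1$. We replace the Fermat curve by its logarithmic cover
\[
 \cL=\{(u,v)\in\bC^2\mid e^v=1+e^u\}.
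\]
We multiply the cyclic quantum dilogarithm by $e^{i\kappa L/2\pi N}$, where $L$ is the Rogers dilogarithm and $\kappa$ is an integer determined by $q$ modulo $2N$. The product $\Phi(\ell;x)$, for $\ell\in\cL$ and $x^N=1$, is single-valued.

\begin{introthm}[Theorem \ref{thm:pentagon}]\label{intro:pentagon}
The function $\Phi$ satisfies the pentagon relation without a phase. The holomorphic functions on $\cL$ that satisfy the same difference equation and pentagon relation are exactly $e^{imL/2\pi}\Phi$, $m\in\bZ$. For $N\ge2$, none of them descends to the Fermat curve.
\end{introthm}

Thus no holomorphic change of normalization on the Fermat curve can repair the pentagon relation of \cite{Ish25}.

\subsection{Representation of the dotted Ptolemy groupoid}
A sequence of flips changes the cluster coordinates $Y=e^\xi$ by monomials in $Y$ and in its $F$-polynomials $F_i(Y)$. An \emph{arrow} is such a change of coordinates, together with a point $\xi$ and logarithms of the $F_i(e^\xi)$. Arrows exist whenever these polynomials are non-zero, even if intermediate flips are singular. They form a groupoid (Section \ref{sec:groupoid}). Let $V_{\bD}$ be the tensor product of one copy of $\bC^N$ for each triangle of a dotted triangulation $\bD$. The following is our main result.

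\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $\Sigma$ be any marked surface and $q^2$ any root of unity. To each word $\omega:\bD\to\bD'$ in the elementary moves and each arrow $a$ over it, there is attached an isomorphism $\sV(\omega,a):V_{\bD'}\to V_{\bD}$ with the following properties.
\begin{enumerate}
\item It is holomorphic in $a$ and equivariant under the mapping class group.
\item $\sV(\omega_1\omega_2,a_1a_2)=\sV(\omega_1,a_1)\sV(\omega_2,a_2)$.
\item If $\omega$ and $\omega'$ have the same ends, then $\sV(\omega',a)=\zeta^{n(\omega')-n(\omega)}\sV(\omega,a)$.
\end{enumerate}
Here $n(\omega)$ is an explicit signed count of flips and $\zeta$ is an explicit constant with $\zeta^{24}=q^{-2}$. The elementary moves act by Kashaev's operators $\sA$ and $\sT$, the latter built from $\Phi$.
\end{introthm}

No global coefficient has to be chosen, since a change of logarithms is itself an arrow. On the cluster variety of decorated local systems, the theorem gives a holomorphic vector bundle with an action of a central extension of the mapping class group (Corollary \ref{cor:bundle}). The value of $\zeta^{24}$ is the same for all the normalizations in Theorem \ref{intro:pentagon}.

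\subsection{Cluster varieties}
An extension to quantum cluster varieties is announced as future work in \cite{Ish25}. We obtain it for all skew-symmetric exchange matrices, degenerate or not. Write $\cT$ for the quantum torus modulo the relations that set the $N$-th powers of all monomials equal to $1$.

\begin{introthm}[Theorem \ref{thm:K}, Corollaries \ref{cor:double} and \ref{cor:irreducible}]\label{intro:cluster}
The ordered product of the factors $\Phi^{\pm1}$ along a mutation sequence, taken with tropical signs, depends only on its arrow. It extends to a holomorphic function from all arrows to $\cT^\times$. For every $N$ it gives a linear representation on $\cT$ of the groupoid of pairs of arrows over a common cluster transformation. For odd $N$ it gives a representation on the irreducible modules whose anomaly is exactly $\zeta_\inf^{\,n(\omega')-n(\omega)}$, with $\zeta_\inf$ as in \eqref{eq:zeta0}.
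\end{introthm}

The linear representation is a root-of-unity counterpart of the Fock--Goncharov representation \cite{FG09b} with trivial phase constants \cite{Kim}.

\subsection{Quantum invariants of mapping classes}
A \emph{loop} is an arrow over a mapping class whose source and target agree.

\begin{introthm}[Theorem \ref{thm:trace}, Proposition \ref{prop:hyperbolic}]\label{intro:trace}
Each loop $a$ over a mapping class $\phi$ has a quantum trace $Z(\phi,a)\in\bC$. It is independent of the word representing $\phi$, of the triangulation, and of conjugation of $a$. If $\partial\Sigma=\emptyset$ and $\phi$ is pseudo-Anosov, then the hyperbolic structure of the mapping torus lifts to a loop, and also to a $\phi$-invariant global coefficient.
\end{introthm}

The last assertion answers the question in \cite[Section 6.2]{Ish25} for surfaces without boundary. The related invariants of \cite{BB,BL,GY,Ish25} are defined up to phases or roots of unity.

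\subsection{Relation to earlier works}
For $\kappa=1$, the function $\Phi$ is Faddeev's function at $b^2=N$ up to elementary factors, by Garoufalidis--Kashaev \cite{GK}. The first assertion of Theorem \ref{intro:pentagon} is then a form of the identity in \cite{MS}. Fixing a scalar by a determinant and a limit is the method of \cite{FK,MS}. Our logarithms are flattenings in the sense of Neumann \cite{Neu}. Cyclic dilogarithm identities for periods of mutations, as identities of multivalued functions, are due to Ip--Yamazaki \cite{IY}. Their classical counterparts are in \cite{FG09a,Nak}. The idea of a vector bundle glued by dilogarithms appears in \cite{AP,SY} and, according to \cite{SY}, in an announcement by Goncharov.

What we add is the family for degenerate forms and arbitrary roots, its exact relations and the resulting group action, and the classification. Unlike \cite{SY}, we do not treat skew-symmetrizable matrices. For even $N$, the anomaly on the irreducible modules of a general cluster variety is given only as the constant operator in Theorem \ref{thm:realization}.

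\subsection*{Organization of the paper}
Section \ref{sec:dilog} treats the dilogarithm. Sections \ref{sec:groupoid}--\ref{sec:surface} construct the groupoid and its representations, first for cluster varieties and then for surfaces. Section \ref{sec:trace} concerns mapping classes. The longer proofs are collected in Section \ref{sec:proofs}.

\section{Cyclic quantum dilogarithm}\label{sec:dilog}

Let $q^2$ be a primitive $N$-th root of unity, with square root satisfying $q^N=(-1)^{N+1}$. Then $-q$ is a primitive $2N$-th root of unity. Fix an integer $\kappa$ with $(-q)^\kappa=e^{\pi i/N}$. It is odd, and
\begin{equation}\label{eq:basic}
 q^{N^2}=1,\quad q^{2\kappa}=e^{2\pi i/N},\quad q^{\kappa^2}=-e^{\pi i\kappa/N},\quad
 \prod_{j=0}^{N-1}(1+q^{2j+1}z)=1+z^N.
\end{equation}
In particular the Gaussian $\gamma(q^{2k}):=q^{k^2}$ is a well-defined function on the group $\boldsymbol\mu_N$ of $N$-th roots of unity.

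\subsection{Definition}
The curve $\cL$ is connected. It covers the Fermat curve $(p^+)^N+(p^-)^N=1$, $p^\pm\neq0$, by $p^+=e^{(u-v)/N}$ and $p^-=e^{-v/N}$. For $\ell=(u,v)$ we write
\[
 \ell^+=(u,v^+):=(u,v),\qquad \ell^-=(-u,v^-):=(-u,v-u).
\]
On the sheet $\operatorname{Re}u<0$, $v=\Log(1+e^u)$, put $L(u)=-\mathrm{Li}_2(-e^u)-uv/2$ and
\begin{equation}\label{eq:Phi}
 \Phi(u,v;x):=\exp\bigg(\frac{i\kappa L(u)}{2\pi N}+\sum_{j=0}^{N-1}\frac{2j+1-N}{2N}\Log\big(1+q^{2j+1}e^{u/N}x\big)\bigg),\qquad x\in\boldsymbol\mu_N.
\end{equation}
Without the first term this is the function $\prod_j(p^-+q^{2j+1}p^+x)^{j/N}$ of \cite{Ish25}. We have $dL=\frac12(v\,du-u\,dv)$. For real $u$ and $v$, the function $L$ increases from $0$ to $\pi^2/6$, and $L(u)+L(-u)=\pi^2/6$.

\begin{prop}\label{prop:Phi}
$\Phi$ extends to a holomorphic map $\cL\times\boldsymbol\mu_N\to\bC^\ast$, and
\begin{align}
 \Phi(u,v;q^2x)&=e^{-v/N}(1+qe^{u/N}x)\,\Phi(u,v;x),\label{eq:diff}\\
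 \Phi(u,v+2\pi i;x)&=-e^{-\kappa u/2N}x^{-\kappa}\,\Phi(u,v;x),\label{eq:vshift}\\
 \Phi(u+2\pi i,v;x)&=e^{\kappa v/2N}\,\Phi(u,v;q^{2\kappa}x),\label{eq:ushift}\\
 \textstyle\prod_{x\in\boldsymbol\mu_N}\Phi(u,v;x)&=e^{i\kappa L/2\pi}.\label{eq:prod}
\end{align}
\end{prop}

\begin{proof}
Write $x=q^{2s}$ and $\Phi=G\cdot\exp\big(\frac{i\kappa uv}{4\pi N}-(\frac sN+\frac12)v\big)$. Since $dL-\frac12d(uv)=-u\,dv$, the form $d\log G$ is meromorphic on the $u$-plane, with at most simple poles at $u_m=\pi i(2m+1)$. Exactly one factor $1+q^{2j+1}e^{u/N}x$ vanishes at $u_m$, and the residue there is
\[
 \frac{\kappa(2m+1)+2j+1+2s}{2N}.
\]
The vanishing of that factor says that $-q$ raised to the numerator equals $1$. So the residue is an integer, and $G$ is a meromorphic function of $u$ with zeros and poles only at the $u_m$. This gives the extension and \eqref{eq:vshift}.

The other identities need only be checked on the initial sheet. There the $N$ logarithms in \eqref{eq:Phi} add up to $v$, and $x\mapsto q^2x$ permutes them cyclically. This gives \eqref{eq:diff} and \eqref{eq:prod}. Finally, \eqref{eq:ushift} follows from $L(u+2\pi i)=L(u)-\pi iv$.
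\end{proof}

\subsection{Inversion relation}
Let $s(h,c)=\sum_{r\bmod c}((r/c))((hr/c))$ be the Dedekind sum, and put
\begin{equation}\label{eq:zeta0}
 \zeta_\inf:=\exp2\pi i\Big(s(\kappa,2N)-s(\kappa,N)+\frac{\kappa}{24N}\Big).
\end{equation}

\begin{prop}\label{prop:inversion}
We have $\Phi(\ell;x)\Phi(\ell^-;x^{-1})=\zeta_\inf\gamma(x)$ and $\zeta_\inf^{24}=q^{-2}$.
\end{prop}

\begin{proof}
By \eqref{eq:diff}, both sides of the first identity are multiplied by $qx$ when $x$ is replaced by $q^2x$. So we may take $x=1$ and $u,v$ real. Formula \eqref{eq:Phi} remains valid for all real $u$, because $q^{2j+1}\ne-1$. Pair the index $j$ in the first factor with $N-1-j$ in the second. The logarithm of the product becomes
\[
 \frac{\pi i\kappa}{12N}+i\sum_j\frac{2j+1-N}{2N}\operatorname{Arg}q^{2j+1}.
\]
Write $-q=e^{\pi ih/N}$, so that $h\kappa\equiv1\pmod{2N}$. Then $\operatorname{Arg}q^{2j+1}=2\pi((h(2j+1)/2N))$. The sum is therefore $2\pi(s(h,2N)-s(h,N))$, and $h$ may be replaced by its inverse $\kappa$. The second identity follows from the classical congruence $12s(\kappa,c)\equiv(h+\kappa)/c\pmod 1$ for $c=N$ and $c=2N$.
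\end{proof}

\subsection{Pentagon relation}
Square brackets denote Weyl ordering, so $[\sU\sP]=q^{-1}\sU\sP$ when $\sU\sP=q^2\sP\sU$. Consider $\ell_1,\dots,\ell_5\in\cL$ with
\begin{equation}\label{eq:five}
\begin{gathered}
 u_2=u_3+v_1,\qquad u_4=u_1+u_3-v_3,\qquad u_5=u_1-v_3-v_4,\\
 v_1=v_4+v_5,\qquad v_2=v_3+v_4 .
\end{gathered}
\end{equation}
These are logarithms of the coefficient relations in \cite[Theorem 1]{Ish25}.

\begin{thm}\label{thm:pentagon}
Let $\sU^N=\sP^N=1$ and $\sU\sP=q^2\sP\sU$.
\begin{enumerate}
\item Under \eqref{eq:five},
\begin{equation}\label{eq:pentagon}
 \Phi(\ell_1;\sU)\Phi(\ell_2;\sP)=\Phi(\ell_3;\sP)\Phi(\ell_4;[\sU\sP])\Phi(\ell_5;\sU).
\end{equation}
\item A holomorphic map $\Phi':\cL\times\boldsymbol\mu_N\to\bC^\ast$ satisfies \eqref{eq:diff} and \eqref{eq:pentagon} if and only if $\Phi'=e^{imL/2\pi}\Phi$ for some $m\in\bZ$. If $N\ge2$, no such $\Phi'$ factors through the Fermat curve.
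\end{enumerate}
\end{thm}

The proof is in Section \ref{sub:proofpentagon}.

\section{The groupoid of arrows}\label{sec:groupoid}

\subsection{Mutations}
A \emph{seed} is a skew-symmetric integer matrix $\ve=(\ve_{ij})_{i,j\in I}$, some of whose indices may be frozen. Put $\Lambda=\bZ^I$, $\langle e_i,e_j\rangle=\ve_{ij}$ and $\lambda^\flat=\langle\lambda,\cdot\,\rangle$. For the mutation $\ve\to\ve'$ at an unfrozen index $k$ and a sign $\epsilon$, there is an isometry
\[
 \mu_{k,\epsilon}:\Lambda'\to\Lambda,\qquad e_k\mapsto-e_k,\qquad e_i\mapsto e_i+[\epsilon\ve_{ik}]_+e_k\quad(i\ne k).
\]
A \emph{path} $\omega$ is a sequence of mutations and relabelings of seeds, read from left to right. We write $[\omega]$ for the birational map obtained by composing the cluster transformations
\[
 Y_k'=Y_k^{-1},\qquad Y_i'=Y_iY_k^{[\ve_{ik}]_+}(1+Y_k)^{-\ve_{ik}}
\]
along it.

The \emph{tropical signs} $\epsilon_t$ of $\omega$ are defined recursively. Let $k_t$ be the index of the $t$-th mutation, and let $C_t$ be the composite of the isometries that precede it. All non-zero coefficients of $C_t(e_{k_t})$ have the same sign \cite{DWZ}, and this sign is $\epsilon_t$. Put $c_t=\epsilon_tC_t(e_{k_t})$, a non-negative primitive vector. Let $C_\omega$ be the composite of all the isometries, and let $(g_i)$ be the basis of $\Lambda^\ast$ dual to $(C_\omega e_i)$.

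Extend the form to $\widetilde\Lambda=\Lambda\oplus\Lambda^\ast$, with $\Lambda^\ast$ isotropic and $\langle g,\lambda\rangle=g(\lambda)$. Its quantum torus has the product $X_\lambda X_\mu=\bq^{\langle\lambda,\mu\rangle}X_{\lambda+\mu}$, where $\bq$ is an indeterminate. We complete it in the variables $X_{e_j}$, and put
\[
 \Psi(X)=\prod_{j\ge0}(1+\bq^{2j+1}X)^{-1}\in\mathbb Q(\bq)[[X]],\qquad
 \bE_\omega=\Psi(X_{c_1})^{\epsilon_1}\Psi(X_{c_2})^{\epsilon_2}\cdots .
\]
We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item $C_\omega$ and $\bE_\omega$ depend only on $[\omega]$.
\item $\bE_\omega X_{g_i}\bE_\omega^{-1}=X_{g_i}\bF_i$, where $\bF_i$ is a polynomial in the $X_{e_j}$ over $\bZ[\bq^{\pm1}]$. Its value at $\bq=1$ is the $F$-polynomial $F_i$ of \cite{FZ}.
\end{enumerate}
\end{thm}

In (1), $C_\omega$ is the matrix of leading exponents of $[\omega]$ at $Y=0$. The assertion on $\bE_\omega$ is the quantum dilogarithm identity of \cite{Kel,KN}. In (2), the left side is a quantum cluster variable with principal coefficients, and the assertion is the quantum Laurent phenomenon \cite{BZ,Tra}.

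\subsection{Chains and arrows}
An \emph{object} is a seed together with $\xi\in\Hom(\Lambda,\bC)$. It lies over the point $Y_i=e^{\xi(e_i)}$, which we denote by $e^\xi$. A \emph{chain} is a sequence of steps of the following three kinds.
\begin{itemize}
\item A mutation at $k$, with a choice of $\ell=(u,v)\in\cL$ such that $u=\xi(e_k)$. It leads to $(\xi+v^\epsilon e_k^\flat)\circ\mu_{k,\epsilon}$, which does not depend on $\epsilon$.
\item A relabeling $\pi:\Lambda'\to\Lambda$. It leads to $\xi\circ\pi$.
\item A translation by $\lambda\in\Lambda$. It leads to $\xi+2\pi i\lambda^\flat$.
\end{itemize}
Given a sign for each mutation, attach to these steps the pairs $(\mu_{k,\epsilon},v^\epsilon e_k)$, $(\pi,0)$ and $(1,-2\pi i\lambda)$. Multiply them by the rule
\[
 (C,f)(C',f')=(CC',\,C'^{-1}f+f').
\]
If the product is $(C,f)$, the chain ends at $\xi\circ C-f^\flat$.

\begin{lem}\label{lem:signs}
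A change of signs adds to $f$ an integer linear function of the initial point $\xi$, which depends only on the path and the signs. For the tropical signs, $e^{f_i}=F_i(e^\xi)$.
\end{lem}

\begin{proof}
A mutation changes only the $k$-th component of $f$, by the rule
\begin{equation}\label{eq:frec}
 f_k'=-f_k+v^\epsilon+\sum_i[\epsilon\ve_{ik}]_+f_i .
\end{equation}
Let $(C,f)$ be the pair before this step, so that $u=\xi(Ce_k)-\sum_i\ve_{ik}f_i$. The values of \eqref{eq:frec} for the two signs differ by $u+\sum_i\ve_{ik}f_i=\xi(Ce_k)$. Later steps transform this difference by fixed integer matrices. For the tropical sign, the exponential of \eqref{eq:frec} is the recursion for the $F$-polynomials \cite[Proposition 5.1]{FZ}.
\end{proof}

\begin{dfn}
An \emph{arrow} over $\omega$ is a triple $a=([\omega],\xi,f)$ with $e^{f_i}=F_i(e^\xi)$ for all $i$. Its source is $\xi$ and its target is $\xi\circ C_\omega-f^\flat$. The \emph{arrow of a chain} is the one obtained with the tropical signs.
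\end{dfn}

The arrows over $\omega$ form a covering, with deck group $\bZ^I$, of the connected open set $\{\xi\mid\prod_iF_i(e^\xi)\ne0\}$. Call $\xi$ \emph{regular} for $\omega$ if $1+Y_k\ne0$ at every mutation of $\omega$. The regular points form the complement of a hypersurface, and every arrow at a regular point is the arrow of a chain.

By Lemma \ref{lem:signs}, the concatenation of two chains over $\omega_1$ and $\omega_2$ has
\begin{equation}\label{eq:compose}
 f=C_{\omega_2}^{-1}f_1+f_2+D\xi
\end{equation}
for an integer linear map $D$. Taking $\xi$ and all logarithms real shows that $D$ depends only on $[\omega_1]$ and $[\omega_2]$. The exponential of \eqref{eq:compose} is an identity of rational functions. Hence \eqref{eq:compose} defines a composite $a_1a_2$ for all composable arrows. The same identity for $\omega_2=\omega_1^{-1}$ shows that inverses exist. Associativity holds for chains, and so everywhere by continuity. Thus the arrows form a groupoid.

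\section{Representations for cluster varieties}\label{sec:cluster}

\subsection{Products of dilogarithms}
Let $\cT$ be the quantum torus of $\Lambda$ at $\bq=q$, modulo the relations $X_{N\lambda}=1$. By \eqref{eq:basic} it has dimension $N^{|I|}$. Denote the image of $X_\lambda$ by $\bX_\lambda$, and put $\bX_k=\bX_{e_k}$. Each $\xi$ gives a homomorphism from the quantum torus to $\cT$,
\[
 \rho_\xi(X_\lambda)=e^{\xi(\lambda)/N}\bX_\lambda.
\]
Define $\sigma:\Lambda\to\{\pm1\}$ by $\sigma(e_i)=-1$ and $\sigma(\lambda+\mu)=(-1)^{\langle\lambda,\mu\rangle}\sigma(\lambda)\sigma(\mu)$. The isometries $\mu_{k,\epsilon}$ preserve $\sigma$, since $\sigma(e_i+me_k)=-(-1)^{m\ve_{ik}+m}=-1$ for $m=[\epsilon\ve_{ik}]_+$. In particular $\sigma(c_t)=-1$. Put
\[
 W_\lambda(\xi)=\sigma(\lambda)e^{-\kappa\xi(\lambda)/2N}\,\bX_{-\kappa\lambda},\qquad
 K_c(\xi,v)=\Phi(\xi(c),v;\bX_c).
\]
Let $\Theta_c$ be conjugation by $\Psi(X_c)$. It multiplies $X_\lambda$ on the right by $\Psi(\bq^{2m}X_c)/\Psi(X_c)$, where $m=\langle c,\lambda\rangle$. This is a finite product of factors $(1+\bq^{2j-1}X_c)^{\pm1}$, so $\Theta_c$ can be specialized at $\bq=q$.

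\begin{lem}\label{lem:W}
Let $\sigma(c)=-1$, $\epsilon=\pm1$ and $\xi'=\xi+\epsilon vc^\flat$. Then
\begin{align}
 W_\lambda(\xi)W_\mu(\xi+2\pi i\lambda^\flat)&=W_{\lambda+\mu}(\xi),\label{eq:W1}\\
 K_c(\xi,v+2\pi i)^\epsilon&=K_c(\xi,v)^\epsilon\,W_{\epsilon c}(\xi'),\label{eq:W2}\\
 W_\lambda(\xi)K_c(\xi+2\pi i\lambda^\flat,v)^\epsilon&=K_c(\xi,v)^\epsilon\,W_\lambda(\xi'),\label{eq:W3}\\
 K_c(\xi,v)^\epsilon\rho_{\xi'}(X_\lambda)K_c(\xi,v)^{-\epsilon}&=\rho_\xi(\Theta_c^\epsilon X_\lambda).\label{eq:W4}
\end{align}
\end{lem}

\begin{proof}
In \eqref{eq:W1}, the product of the monomials and the exponentials gives the extra factor $(q^{\kappa^2}e^{-\pi i\kappa/N})^{\langle\lambda,\mu\rangle}=(-1)^{\langle\lambda,\mu\rangle}$, which $\sigma$ absorbs. Equation \eqref{eq:W2} is \eqref{eq:vshift}. For \eqref{eq:W3}, put $m=\langle\lambda,c\rangle$. By \eqref{eq:ushift},
\[
 K_c(\xi+2\pi i\lambda^\flat,v)=e^{m\kappa v/2N}\Phi(\xi(c),v;q^{2\kappa m}\bX_c).
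\]
Moving $\bX_{-\kappa\lambda}$ to the right removes the factor $q^{2\kappa m}$, and $W_\lambda(\xi')=e^{\epsilon m\kappa v/2N}W_\lambda(\xi)$. Equation \eqref{eq:W4} follows by comparing \eqref{eq:diff} with $\Psi(\bq^2X)=(1+\bq X)\Psi(X)$.
\end{proof}

We attach an element $K\in\cT^\times$ to a chain starting at $\xi$, using the tropical signs. Let $(C,f)$ be the pair of an initial segment, and put $w=-Cf\in\Lambda\otimes\bC$. Then the next step contributes as follows.
\begin{itemize}
\item A mutation with parameter $(u_t,v_t)$ contributes $K_{c_t}(\xi+w^\flat,v_t^{\epsilon_t})^{\epsilon_t}$. It adds $\epsilon_tv_t^{\epsilon_t}c_t$ to $w$.
\item A translation by $\lambda$ contributes $W_{C\lambda}(\xi+w^\flat)$. It adds $2\pi iC\lambda$ to $w$.
\item A relabeling contributes $1$.
\end{itemize}
Let $K$ be the ordered product of these contributions.

\begin{thm}\label{thm:K}
The element $K$ depends only on the arrow of the chain. It extends uniquely to a holomorphic map $a\mapsto K(a)\in\cT^\times$ on all the arrows over $[\omega]$. For real $\xi$ and real logarithms, the sum $\sum_t\epsilon_tL(\epsilon_tu_t)$ depends only on $[\omega]$ and $\xi$.
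\end{thm}

In particular $K=1$ for every chain whose arrow is an identity. The last assertion is the classical dilogarithm identity \cite{Nak}. The proof is in Section \ref{sub:proofK}.

\subsection{Realizations}
Let $V,V'$ be modules over $\cT,\cT'$. An isomorphism $S:V'\to V$ \emph{implements} an isometry $C$ if $S\bX_\lambda S^{-1}=\bX_{C\lambda}$ for all $\lambda$. A \emph{realization} of a path assigns a finite-dimensional module to each of its seeds, an implementing operator to each relabeling, and an operator $S_+$ implementing $\mu_{k,+}$ to each mutation.

Conjugation by $\gamma(\bX_c)$ sends $\bX_\lambda$ to $\bX_{\lambda+\langle c,\lambda\rangle c}$. Hence
\begin{equation}\label{eq:Sminus}
 S_-:=\zeta_\inf\,\gamma(\bX_k)S_+
\end{equation}
implements $\mu_{k,-}$. Either of $S_\pm$ determines the other. By Proposition \ref{prop:inversion},
\begin{equation}\label{eq:step}
 \Phi(\ell;\bX_k)S_+=\Phi(\ell^-;\bX_k^{-1})^{-1}S_- .
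\end{equation}
We call \eqref{eq:step} the operator of the mutation step. The operator of a translation is $W_\lambda(\xi)$. Let $\sS_\omega$ be the product of the implementing operators along $\omega$, taken with the tropical signs, and define
\[
 \sV(\omega,a):=K(a)\sS_\omega .
\]

\begin{thm}\label{thm:realization}
For the arrow of a chain, $\sV$ is the product of the operators of its steps. For all composable arrows,
\[
 \sV(\omega_1\omega_2,a_1a_2)=\sV(\omega_1,a_1)\sV(\omega_2,a_2).
\]
If $[\omega]=[\omega']$ and the modules at the ends agree, then $\sV(\omega,a)^{-1}\sV(\omega',a)$ is the constant operator $\sS_\omega^{-1}\sS_{\omega'}$, which commutes with $\cT'$.
\end{thm}

\begin{proof}
Write each mutation step in the form \eqref{eq:step} given by its tropical sign, and move the implementing operators to the right. The result is $K\sS_\omega$. This proves the first assertion, and hence the second at points regular for $\omega_1\omega_2$. These points are dense, so the second assertion holds everywhere by Theorem \ref{thm:K}. The third follows from Theorem \ref{thm:K} and $C_\omega=C_{\omega'}$.
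\end{proof}

By \eqref{eq:W4}, conjugation by a mutation step is the quantum cluster transformation from $\rho_{\xi'}$ to $\rho_\xi$.

\begin{cor}\label{cor:double}
For arrows $a,b$ over the same $[\omega]$, the maps
\[
 \cT'\to\cT,\qquad Z\mapsto K(a)\,C_\omega(Z)\,K(b)^{-1}
\]
form a linear representation of the groupoid of such pairs.
\end{cor}

\begin{proof}
Realize paths on the left regular modules, with the algebra isomorphisms induced by the isometries as implementing operators. The map in question is $Z\mapsto\sV(\omega,a)Z\sV(\omega,b)^{-1}$.
\end{proof}

\subsection{The anomaly}
A \emph{marking} of a path assigns a sign $\delta_t$ to each mutation. The inverse of a marked mutation is given the opposite marking. For a marked path and real $\xi$, using real logarithms, put
\[
 n(\omega)=\sum_t\frac{\delta_t-\epsilon_t}{2}\in\bZ,\qquad
 R(\omega,\xi)=\frac6{\pi^2}\sum_t\delta_tL(\delta_tu_t).
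\]
The function $R$ is additive under concatenation and vanishes on $\omega\omega^{-1}$. Since $L(u)+L(-u)=\pi^2/6$, we have $R=n+\frac6{\pi^2}\sum_t\epsilon_tL(\epsilon_tu_t)$. So Theorem \ref{thm:K} gives
\begin{equation}\label{eq:Rn}
 R(\omega',\xi)-R(\omega,\xi)=n(\omega')-n(\omega)\qquad\text{if }[\omega]=[\omega'].
\end{equation}

Suppose that $N$ is odd, and let $\Lambda_N=\{\lambda\mid\langle\lambda,\Lambda\rangle\subset N\bZ\}$. The quotient of $\cT$ by the relations $\bX_\lambda=1$, $\lambda\in\Lambda_N$, is a matrix algebra $\operatorname{End}V$. Every irreducible representation of the quantum torus is $\rho_\xi$ acting on $V$, for some $\xi$.

\begin{cor}\label{cor:irreducible}
For odd $N$, marked paths have realizations on the modules $V$, compatible with concatenation, such that $\sV(\omega',a)=\zeta_\inf^{\,n(\omega')-n(\omega)}\sV(\omega,a)$ whenever $[\omega]=[\omega']$.
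\end{cor}

\begin{proof}
We use a standard device for linearizing the Weil representation. The operator $J=(\dim V)^{-1}\sum_{\lambda\in\Lambda/\Lambda_N}\bX_\lambda$ satisfies $J\bX_\lambda=\bX_{-\lambda}J$, $J^2=1$ and $\Tr J=1$. So its eigenspaces satisfy $\dim V^+-\dim V^-=1$. Fix bases of them for each seed.

An operator implementing an isometry exists, is unique up to a scalar, and respects $V^\pm$. Call it \emph{normalized} if its determinants on $V^+$ and $V^-$ are equal. Each isometry $C$ has exactly one normalized operator $S(C)$, and $S(CC')=S(C)S(C')$.

The operator $\gamma(\bX_k)$ is normalized. Indeed, it is the identity on the $1$-eigenspace of $\bX_k$. For $x\ne1$ it is a scalar on the sum of the $x$- and $x^{-1}$-eigenspaces, where $J$ has trace zero.

Realize relabelings by normalized operators, and a mutation with marking $\delta$ by $S_\delta=S(\mu_{k,\delta})$. By \eqref{eq:Sminus}, $S_\epsilon=\zeta_\inf^{(\delta-\epsilon)/2}S(\mu_{k,\epsilon})$. Hence $\sS_\omega=\zeta_\inf^{\,n(\omega)}S(C_\omega)$.
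\end{proof}

\section{Cyclic quantum Teichm\"uller theory}\label{sec:surface}

\subsection{Dotted Ptolemy groupoid}
Marked surfaces are as in \cite[Section 4.1]{Ish25}. A \emph{dotted triangulation} $\bD$ is an ideal triangulation with labeled triangles and a chosen corner, the dot, in each triangle. The move $A_1$ turns the dot of triangle $1$ counterclockwise. The move $T_{12}$ applies to a square in which triangle $1$ is at the lower left and is dotted at the lower left corner, while triangle $2$ is dotted at the lower right corner. It flips the diagonal and keeps the dots at the same corners, with triangle $1$ now at the upper left.

These moves and the permutations of labels connect any two dotted triangulations. All relations between them follow from
\begin{equation}\label{eq:presentation}
 A_1^3=1,\quad T_{12}T_{13}T_{23}=T_{23}T_{12},\quad A_1T_{12}A_2=A_2T_{21}A_1,\quad T_{12}A_1T_{21}=A_1A_2P_{(12)},
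\end{equation}
the commutation of moves on disjoint triangles, and the evident rules for permutations; see \cite{Tes} and \cite[Section 4.2]{Ish25}.

\subsection{Operators}
On $\bC^N$, with basis $\ket k$ for $k\in\bZ/N$, put $\sU\ket k=q^{2k}\ket k$ and $\sP\ket k=\ket{k+1}$. The normalized Gauss sum $\mathfrak g=N^{-1/2}\sum_kq^{-k^2}$ is an eighth root of unity, by Milgram's formula. Fix a cube root of it, and define
\begin{gather*}
 \sA\ket k=N^{-1/2}\mathfrak g^{-1/3}\sum_mq^{-m^2-2km}\ket m,\qquad \sS_{12}\ket{k,l}=\ket{k-l,l},\\
 \sT_{12}(\ell)=\Phi(\ell;\sX_{12})\sS_{12},\qquad \sX_{12}=[\sU_1\sP_1^{-1}\sP_2],\qquad \zeta=\zeta_\inf\,\mathfrak g^{-2/3}.
\end{gather*}
Apart from the normalization of $\Phi$, these are the operators of \cite{Kas00,Ish25}. By Proposition \ref{prop:inversion}, $\zeta^{24}=q^{-2}$. On basis vectors one checks that conjugation acts by
\begin{equation}\label{eq:Ad}
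\begin{aligned}
 \sA&:\ \sP\mapsto\sU^{-1}\mapsto[\sU\sP^{-1}]\mapsto\sP,\\
 \sS_{12}&:\ \sU_1\mapsto\sU_1\sU_2,\quad \sP_1\mapsto\sP_1,\quad \sU_2\mapsto\sU_2,\quad \sP_2\mapsto\sP_1^{-1}\sP_2 .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:relations}
For $\ell\in\cL$, and $\ell_1,\dots,\ell_5$ as in \eqref{eq:five}, we have
\begin{enumerate}
\item $\sA^3=1$;
\item $\sT_{12}(\ell_3)\sT_{13}(\ell_4)\sT_{23}(\ell_5)=\sT_{23}(\ell_1)\sT_{12}(\ell_2)$;
\item $\sA_1\sT_{12}(\ell)\sA_2=\sA_2\sT_{21}(\ell)\sA_1$;
\item $\sT_{12}(\ell)\sA_1\sT_{21}(\ell^-)=\zeta\,\sA_1\sA_2\sP_{(12)}$, where $\sP_{(12)}$ exchanges the tensor factors.
\end{enumerate}
\end{prop}

The proof is in Section \ref{sub:proofrelations}.

\begin{rem}
Replacing $\Phi$ by $e^{imL/2\pi}\Phi$ multiplies $\zeta$ by $e^{\pi im/12}$. A rescaling of $\sA$ that preserves (1) multiplies $\zeta$ by a cube root of unity. So, by Theorem \ref{thm:pentagon}, $\zeta^{24}=q^{-2}$ for every holomorphic normalization that satisfies (1) and (2). For $\kappa=1$ and $\mathfrak g^{1/3}=e^{\pi i(N-1)/12}$ we get $\zeta=e^{\frac{\pi i}{12}(2-\frac1N)}$. This differs from the constant in \cite{Ish25} by the contribution $e^{\pi i/12N}$ of the Rogers dilogarithm.
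\end{rem}

\subsection{Representation functor}
Let $V_{\bD}$ be the tensor product of one copy of $\bC^N$ for each triangle. Give the sides of a triangle the weights $[\sU\sP^{-1}]$, $\sP$, $\sU^{-1}$, counterclockwise from the side opposite the dot. For an edge $\alpha$, let $\bX_\alpha$ act by the Weyl product of the weights of its sides. If $\alpha$ is the inner edge of a self-folded triangle, include also the weights of the encircling edge. These operators $q$-commute according to the exchange matrix of the triangulation \cite{FST}, and flips are mutations of this matrix. As in \cite[Section 5.2]{Ish25}, this makes $V_{\bD}$ a $\cT$-module.

\begin{lem}\label{lem:implement}
For a dot rotation, $\sA$ implements the identity. For the flip $T_{12}$ of an edge $k$, we have $\bX_k=\sX_{12}$, and $\sS_{12}$ implements $\mu_{k,+}$.
\end{lem}

\begin{proof}
The first assertion is \eqref{eq:Ad}. The weights on the flipped square are as follows.
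\[
\begin{array}{c|ccccc}
 &\text{left}&\text{right}&\text{bottom}&\text{top}&\text{diagonal}\\\hline
 \text{before}&\sP_1&\sU_2^{-1}&\sU_1^{-1}&[\sU_2\sP_2^{-1}]&\sX_{12}\\
 \text{after}&\sP_1&\sU_2^{-1}&\sP_2&[\sU_1\sP_1^{-1}]&[\sU_1^{-1}\sU_2\sP_2^{-1}]
\end{array}
\]
By \eqref{eq:Ad}, conjugation by $\sS_{12}$ takes the second row to the first, except that the diagonal is inverted and the top and bottom are Weyl-multiplied by $\sX_{12}$. The top and bottom contribute $+1$ to $\ve_{\alpha k}$, and the left and right contribute $-1$. This gives $\mu_{k,+}$ on each edge $\alpha$, unless $\alpha$ occupies two adjacent sides. In that case $\ve_{\alpha k}=0$, and $\alpha$ is an inner edge encircled by the diagonal either before or after the flip. The extra weight in the definition of $\bX_\alpha$ then accounts for the factor $\sX_{12}$.
\end{proof}

A word in the moves and their inverses thus becomes a marked path with a realization. The flip $T_{12}$ has marking $+$ and $S_+=\sS_{12}$. Its inverse has marking $-$ and $S_-=\sS_{12}^{-1}$. The operators of these steps are $\sT_{12}(\ell)$ and $\sT_{12}(\ell^-)^{-1}$. Dot rotations and permutations of triangles are trivial relabelings, implemented by $\sA^{\pm1}$ and by permutations of factors. Words with the same ends have the same $[\omega]$, because the relations of the presentation project to the involution, square and pentagon relations of mutations.

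\begin{thm}\label{thm:main}
The operators $\sV(\omega,a)$ of this realization have the properties stated in Theorem \ref{intro:main}.
\end{thm}

\begin{proof}
Holomorphy and multiplicativity are Theorems \ref{thm:K} and \ref{thm:realization}. The construction depends only on the combinatorics of $\omega$, so a mapping class carries $\sV(\omega,a)$ to $\sV(\phi\omega,\phi a)$.

Let $\omega$ and $\omega'$ have the same ends. The operator $\sV(\omega,a)^{-1}\sV(\omega',a)$ does not depend on $a$, so we may compute it for real $\xi$ and real logarithms. Write $\zeta=e^{2\pi i\theta}$. The operator $e^{-2\pi i\theta R(\omega,\xi)}\sV(\omega,a)$ is multiplicative, and we claim that each relation of the presentation leaves it unchanged.

This is clear for cancellations, permutations and commuting moves. For the four relations \eqref{eq:presentation} we use Proposition \ref{prop:relations}. In the pentagon, the two diagonals span a seed with $\ve_{12}=1$, and the two sides are the mutation sequences of Section \ref{sub:proofpentagon}. So the real logarithms satisfy \eqref{eq:five}, and $R$ agrees on the two sides by \eqref{eq:Rn}. In the third relation both sides flip the same edge. In the fourth, $R$ equals $1$ on the left and $0$ on the right.

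The claim and \eqref{eq:Rn} give property (3).
\end{proof}

\begin{rem}
Fix an object, and choose one arrow $a_\triangle$ from it to each triangulation for which an arrow exists. The arrows $a_\triangle^{-1}a_{\triangle'}$ give a projective representation of the dotted Ptolemy groupoid on these triangulations. If no cross ratio is ever $-1$, as assumed in \cite{Ish26}, all triangulations occur.
\end{rem}

\section{Invariants of mapping classes}\label{sec:trace}

We represent a mapping class $\phi$ by a word from $\bD$ to $\phi^{-1}(\bD)$, followed by the relabeling given by $\phi$. The latter is implemented by the identification of the two state spaces. The first two subsections apply equally to the theory of Corollary \ref{cor:irreducible}, with the cluster modular group in place of the mapping class group and $\zeta_\inf$ in place of $\zeta$.

\subsection{Equivariant bundles}
Let $\cA$ be the union of the cluster tori with coordinates $A_i$ attached to the seeds of the theory. For surfaces these are the lambda-length charts on the space of decorated local systems \cite{FG06}.

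\begin{cor}\label{cor:bundle}
The operators $\sV$ define a holomorphic vector bundle on $\cA$. Words representing mapping classes act on it, covering the action on $\cA$, and a word $\omega$ representing the identity acts by $\zeta^{n(\omega)}$.
\end{cor}

\begin{proof}
Let $z\in\Lambda\otimes\bC$ consist of logarithms of the $A_i$, and put $\xi=-z^\flat$. Let $z'$ be logarithmic coordinates of the same point in a chart reached by $\omega$. The separation formula $A_i'=A^{g_i}F_i(e^\xi)$ of \cite{FZ} shows that $f=z'-C_\omega^{-1}z$ defines an arrow from $-z^\flat$ to $-z'^\flat$.

These arrows are closed under composition. Indeed, in the proof of Lemma \ref{lem:signs}, a change of sign alters $C^{-1}z$ and $f$ by opposite amounts, so $C^{-1}z+f$ does not depend on the signs.

Index charts by words from a base object, together with local branches of $z$. By Theorem \ref{thm:realization}, the operators $\sV(\omega^{-1}\omega',a)$ form a cocycle on the overlaps. Words representing mapping classes act by concatenation on the left. The last assertion follows from Theorem \ref{thm:main} and \eqref{eq:Rn}.
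\end{proof}

\subsection{Quantum trace}
Let $\omega$ represent $\phi$. The sequence $\sup_{\xi}R(\omega^j,\xi)$, with $\xi$ real, is subadditive in $j$ and is $O(j)$. So the limit
\[
 \rot(\omega):=\lim_{j\to\infty}\frac1j\sup_{\xi\in\Hom(\Lambda,\bR)}R(\omega^j,\xi)
\]
exists. Fix $\theta\in\bR$ with $\zeta=e^{2\pi i\theta}$.

\begin{thm}\label{thm:trace}
For a loop $a$ over $\omega$, the complex number
\[
 Z(\phi,a):=e^{-2\pi i\theta\rot(\omega)}\Tr\sV(\omega,a)
\]
does not depend on the word $\omega$ representing $\phi$. It is unchanged if $(\omega,a)$ is conjugated by any word and any arrow over that word.
\end{thm}

\begin{proof}
Let $\omega'$ be another word and $d=n(\omega')-n(\omega)$. By \eqref{eq:Rn} and additivity, $R(\omega'^j,\xi)=R(\omega^j,\xi)+jd$. Thus $\rot(\omega')=\rot(\omega)+d$, which cancels the factor $\zeta^d$ in the trace.

Conjugation by a word $\eta$ and an arrow conjugates $\sV$. It changes $\sup_\xi R(\omega^j,\xi)$ by at most twice the length of $\eta$, so it preserves $\rot$.
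\end{proof}

Suppose that $N$ is odd and that $a$ comes from a chain without translations. Then $\sV$ is a scalar multiple of the local intertwiner of \cite{Ish25}, and the local quantum trace defined there is $|Z|/|\det\sV|^{1/\dim V_{\bD}}$.

\subsection{Existence of loops}
A fixed point of $\phi$ in $\cA$ gives a loop: take $z'=z$ in the proof of Corollary \ref{cor:bundle}. The loop is unique up to conjugation by translations. We do not assert that every fixed point in the cluster Poisson variety lifts to a loop, but the hyperbolic one does.

\begin{prop}\label{prop:hyperbolic}
Let $\partial\Sigma=\emptyset$ and let $\phi$ be pseudo-Anosov. The hyperbolic structure of the mapping torus $M$ lifts to a fixed point of $\phi$ in $\cA$ at which no cluster variable vanishes. It also lifts to a $\phi$-invariant global coefficient in the sense of \cite{Ish25}.
\end{prop}

\begin{proof}
A decorated local system \cite{FG06} is a flat $SL_2(\bC)$-bundle on the unit tangent bundle of the punctured surface, with holonomy $-1$ around the fiber. It is equipped with a non-zero flat vector along the tangent lift of each peripheral curve.

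The frame bundle $\pi_1(M)\backslash PSL_2(\bC)$ of $M$ carries a tautological flat $SL_2(\bC)$-bundle, with holonomy $-1$ around a full rotation. A unit vector tangent to a fiber of $M\to S^1$ determines a frame. So we can pull this bundle back to the vertical unit tangent bundle.

Isotope the fibration so that it meets a horospherical torus in each cusp orthogonally, along straight lines. The frames given by the directions of these lines are invariant under the translations of the torus. Hence the holonomy along the lifted torus is unipotent, and there is a flat vector. Restricting to one fiber gives a decorated local system fixed by $\phi$.

The two ends of an essential arc give non-commuting parabolic elements, which have distinct fixed points. So all lambda-lengths are non-zero. The cluster variables are Laurent monomials in lambda-lengths, and are non-zero as well.

Choose a logarithm $z_i$ of each cluster variable, constant along the orbits of $\phi$. For an edge $k$ of a triangulation, let $z_k'$ belong to the mutated variable, and put
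\[
 u=\sum_i\ve_{ki}z_i,\qquad v=z_k+z_k'-\sum_i[\ve_{ik}]_+z_i .
\]
The exchange relation says that $(u,v)\in\cL$. A flip with this parameter takes $-z^\flat$ to $-z'^\flat$ and takes $(u,v)$ to $(-u,v-u)$. After exponentiation, these are the mutation rules for $p^+=e^{(u-v)/N}$ and $p^-=e^{-v/N}$. The resulting global coefficient is $\phi$-invariant by construction.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:K}}\label{sub:proofK}
We first fix the path $\omega$, and use $w=-C_\omega f$ as a coordinate on its arrows. Thus $f_i=-g_i(w)$.

\subsubsection{Independence of the logarithms}
By \eqref{eq:W2}, changing the branch of $v$ at a mutation amounts to inserting a translation. By \eqref{eq:W3}, translations can be moved to the end of a chain, and by \eqref{eq:W1} they can then be combined. These operations preserve both $K$ and $w$. They reduce any two chains over $\omega$ from $\xi$ to the same mutation steps followed by a single translation, and that translation is determined by $w$. Hence $K=K_\omega(\xi,w)$ is a holomorphic function on the arrows with $\xi$ regular, and
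\begin{equation}\label{eq:Kshift}
 K_\omega(\xi,w+2\pi i\lambda)=K_\omega(\xi,w)W_\lambda(\xi+w^\flat).
\end{equation}

If $\operatorname{Re}\xi(e_j)\ll0$ for all $j$, we can take principal logarithms for all the $v_t^{\epsilon_t}$, because the $c_t$ are non-negative. Let all $\xi(e_j)$ be equal and real, and let them tend to $-\infty$. Inductively $\epsilon_tu_t\to-\infty$ and $v_t^{\epsilon_t}\to0$. By \eqref{eq:Phi},
\begin{equation}\label{eq:limit}
 K_\omega\to1,\qquad \sum_t\epsilon_tL(\epsilon_tu_t)\to0 .
\end{equation}

\subsubsection{Linear equations for $K$}
Let $\tau_i$ be the automorphism of $\cT$ with $\tau_i(\bX_\lambda)=q^{-2g_i(\lambda)}\bX_\lambda$. The joint eigenspaces of the $\tau_i$ are the lines $\bC\bX_\lambda$. Put $G_i=e^{-f_i/N}\rho_\xi(\bF_i|_{\bq=q})$. By Theorem \ref{thm:known}, $G_i$ is holomorphic on \emph{all} arrows over $\omega$ and depends only on $[\omega]$. We claim that
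\begin{equation}\label{eq:linear}
 \tau_i(K_\omega)=G_iK_\omega .
\end{equation}

Extend $\xi$ by zero to $\widetilde\Lambda$. Equation \eqref{eq:W4} holds, with the same proof, in the finite algebra of $\widetilde\Lambda$. In that algebra $\tau_i(Z)=\bX_{g_i}^{-1}Z\bX_{g_i}$.

At $\bq=q$, localize the quantum torus at the polynomials in the central elements $X_{Ne_j}$ that have non-zero constant term. This localization embeds in the completion. By \eqref{eq:basic} it is preserved by each $\Theta_{c_t}^{\pm1}$. Any given element of it can be evaluated by $\rho_\xi$ when all $\operatorname{Re}\xi(e_j)\ll0$. In that region, with principal logarithms, we can therefore iterate \eqref{eq:W4}:
\[
 K_\omega\,\rho_{\xi+w^\flat}(X_{g_i})\,K_\omega^{-1}
 =\rho_\xi\big(\Theta_{c_1}^{\epsilon_1}\Theta_{c_2}^{\epsilon_2}\cdots X_{g_i}\big)=\bX_{g_i}\,\rho_\xi(\bF_i).
\]
Since $w^\flat(g_i)=f_i$, this is \eqref{eq:linear} in that region.

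Under $w\mapsto w+2\pi i\lambda$, both $\tau_i(K_\omega)K_\omega^{-1}$ and $G_i$ are multiplied by $e^{2\pi ig_i(\lambda)/N}$, by \eqref{eq:Kshift}. The regular locus is connected, so \eqref{eq:linear} holds over all of it.

\subsubsection{The determinant}
Let $\det$ denote the determinant of left multiplication on $\cT$. For a chain without translations, put $w_t=\epsilon_tv_t^{\epsilon_t}$. Then $w=\sum_tw_tc_t$ and $\epsilon_tu_t=\xi(c_t)+\sum_{s<t}w_s\langle c_s,c_t\rangle$. Hence
\begin{equation}\label{eq:alpha}
\begin{aligned}
 2\sum_t\epsilon_t\,dL(\ell_t^{\epsilon_t})
 &=d\xi(w)-\xi(dw)+\sum_{s<t}\langle c_s,c_t\rangle(w_t\,dw_s-w_s\,dw_t)\\
 &=d\xi(w)-\xi(dw)+\langle dw,w\rangle=:\alpha .
\end{aligned}
\end{equation}
The form $\alpha$ is holomorphic on all arrows over $\omega$ and depends only on $[\omega]$. Together with \eqref{eq:limit}, this proves the last assertion of the theorem.

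As $c_t$ is primitive, each $N$-th root of unity is an eigenvalue of $\bX_{c_t}$ on $\cT$ with multiplicity $N^{|I|-1}$. So \eqref{eq:prod} gives
\begin{equation}\label{eq:det}
 d\log\det K_\omega=\frac{i\kappa N^{|I|-1}}{4\pi}\,\alpha .
\end{equation}
Under $w\mapsto w+2\pi i\lambda$, both sides change by $-\frac12\kappa N^{|I|-1}d\big((\xi+w^\flat)(\lambda)\big)$. Thus \eqref{eq:det} holds on every sheet.

\subsubsection{Extension}
Take a small ball $B$ around any arrow over $\omega$, and let $B^\circ$ be its regular part. It is the complement of a hypersurface in $B$. The linear operators $Q_i(Z)=\tau_i^{-1}(G_iZ)$ on $\cT$ are holomorphic on $B$. On $B^\circ$, equation \eqref{eq:linear} gives $Q_i(K_\omega Z)=K_\omega\tau_i^{-1}(Z)$. So on $B^\circ$ the $Q_i$ commute, satisfy $Q_i^N=1$, and have the line $\bC K_\omega$ as their joint fixed space.

By continuity, the average over the action of $(\bZ/N)^I$ is a holomorphic projector of rank one on all of $B$. After shrinking $B$, choose a nowhere vanishing holomorphic section $K'$ of its image.

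This section is invertible at each point of $B$. Indeed, $Q_i(K'Z)=K'\tau_i^{-1}(Z)$, so the space $\{Z\mid K'Z=0\}$ is stable under the $\tau_i$. It is therefore spanned by monomials. Monomials are invertible and $K'\ne0$, so this space is zero.

On $B^\circ$ we have $K_\omega=hK'$ for a holomorphic scalar function $h$. The form $\alpha$ is closed on $B^\circ$, hence exact on $B$. By \eqref{eq:det} and the connectedness of $B^\circ$, the function $\det K_\omega$ extends to $B$ without zeros. So $h^{N^{|I|}}=\det K_\omega/\det K'$ is locally bounded on $B$, and so is its inverse. By Riemann's extension theorem, $h$ extends to $B$ without zeros. Thus $K_\omega$ extends with values in $\cT^\times$.

\subsubsection{Independence of the path}
Let $[\omega]=[\omega']$. By \eqref{eq:linear}, $K_\omega^{-1}K_{\omega'}$ is fixed by all the $\tau_i$, so it is a scalar. By \eqref{eq:det} it is locally constant. By \eqref{eq:Kshift} it does not depend on the sheet. The base is connected, so it is constant, and by \eqref{eq:limit} it equals $1$. \qed

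\subsection{Proof of Theorem \ref{thm:pentagon}}\label{sub:proofpentagon}
(1) Take the seed with $I=\{1,2\}$ and $\ve_{12}=1$, and let $\bX_1,\bX_2$ act by $\sU,\sP$. The mutation sequences $(1,2)$ and $(2,1,2)$ give the same transformation, up to the transposition of labels. All their tropical signs are positive. Their vectors $c_t$ are $e_1,e_2$ and $e_2,e_1+e_2,e_1$, respectively.

Put $\xi(e_1)=u_1$ and $\xi(e_2)=u_3$. The first line of \eqref{eq:five} says that $(\ell_1,\ell_2)$ and $(\ell_3,\ell_4,\ell_5)$ define chains over these sequences. The second line says that the chains have the same $w$. So \eqref{eq:pentagon} follows from Theorem \ref{thm:K}.

\smallskip
(2) The function $e^{iL/2\pi}$ is $\Phi$ for $N=\kappa=1$. It is therefore single-valued and satisfies the scalar pentagon relation. This proves the ``if'' part.

Conversely, \eqref{eq:diff} shows that $h=\Phi'/\Phi$ does not depend on $x$. Then \eqref{eq:pentagon} gives $h(\ell_1)h(\ell_2)=h(\ell_3)h(\ell_4)h(\ell_5)$. We run the classical argument that characterizes the Rogers dilogarithm.

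Restrict to the real locus, and use $e^u/(1+e^u)\in(0,1)$ as coordinate. If $\ell_1,\ell_2$ have coordinates $a,b$, then $\ell_3,\ell_4,\ell_5$ have coordinates
\[
 B=\frac{b(1-a)}{1-ab},\qquad ab,\qquad A=\frac{a(1-b)}{1-ab}.
\]
Let $g$ be $d\log h/du$, as a function of this coordinate. Applying $a(1-a)\partial_a$ and $b(1-b)\partial_b$ to the logarithm of the relation gives
\begin{align}
 g(a)&=\frac{1-a}{1-ab}\,g(ab)+g(A)-a\,g(B),\label{eq:g}\\
 g(b)&=\frac{1-b}{1-ab}\,g(ab)+g(B)-b\,g(A).\notag
\end{align}
Eliminating $g(B)$, we get $g(a)+a\,g(b)=g(ab)+(1-ab)g(A)$. Take $a$ and $ab$ as independent variables, and differentiate once in each. The result is
\[
 b(1-b)g''(b)=A(1-A)g''(A).
\]
Since $b$ and $A$ vary independently, $a(1-a)g''(a)$ is constant.

The function $dL/du=-\frac12\big(a\log a+(1-a)\log(1-a)\big)$ also satisfies \eqref{eq:g}, and for it this constant is $-\frac12$. So $g-c\,dL/du=\beta_0+\beta_1a$ for some constants $c,\beta_0,\beta_1$. Substituting in \eqref{eq:g} gives $\beta_0(1-A-a)+\beta_1(A-a)=0$, whence $\beta_0=\beta_1=0$. Thus $h$ is a constant multiple of $e^{cL}$ on the real locus, and the five-term relation forces the constant to be $1$.

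By analytic continuation, $e^{cL}$ is single-valued on $\cL$. The form $dL-\frac12d(uv)=-u\,dv$ has residue $-\pi i(2m+1)$ at $u=\pi i(2m+1)$. A loop that goes positively around one of these points and negatively around the next lifts to a closed loop in $\cL$. Along it, $dL$ has period $\pm4\pi^2$. Hence $c\in\frac{i}{2\pi}\bZ$.

Finally, let $\Phi'=e^{imL/2\pi}\Phi$ and $\kappa'=\kappa+mN$. Then $\prod_x\Phi'=e^{i\kappa'L/2\pi}$, which is multiplied by $e^{N\kappa'v/2}$ under $u\mapsto u+2\pi iN$. If $\Phi'$ factors through the Fermat curve, this factor is identically $1$, so $\kappa'=0$. As $\kappa$ is prime to $N$, this forces $N=1$. \qed

\subsection{Proof of Proposition \ref{prop:relations}}\label{sub:proofrelations}
The computations follow \cite[Section 9.2]{Ish25}. We give them in a form valid for every $N$ and $q$. Put $\nu=N^{-1/2}\mathfrak g^{-1/3}$.

\smallskip
(1) By \eqref{eq:Ad}, $\sA^3$ commutes with $\sU$ and $\sP$, so it is a scalar. Its $(0,0)$ entry is $\nu^3\sum_{m,m'}q^{-(m+m')^2}=\nu^3N^{3/2}\mathfrak g=1$.

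\smallskip
(2) Both $\sS_{12}\sS_{13}\sS_{23}$ and $\sS_{23}\sS_{12}$ send $\ket{j,k,l}$ to $\ket{j-k,k-l,l}$. By \eqref{eq:Ad}:
\begin{itemize}
\item $\sS_{12}$ conjugates $\sX_{13}$ to $[\sX_{23}\sX_{12}]$;
\item $\sS_{12}\sS_{13}$ commutes with $\sX_{23}$;
\item $\sS_{23}$ commutes with $\sX_{12}$.
\end{itemize}
After moving the operators $\sS$ to the right, the assertion becomes \eqref{eq:pentagon} for the pair $(\sX_{23},\sX_{12})$, which satisfies $\sX_{23}\sX_{12}=q^2\sX_{12}\sX_{23}$.

\smallskip
(3) Put $\mathsf Z=[\sU_1\sU_2^{-1}\sP_2]$. By \eqref{eq:Ad}, $\sT_{12}(\ell)=\sS_{12}\Phi(\ell;\mathsf Z)$ and $\sA_2^{-1}\mathsf Z\sA_2=\sU_1\sU_2$. Therefore
\[
 \sA_1\sT_{12}(\ell)\sA_2=(\sA_1\sS_{12}\sA_1^{-1})\,\sA_1\sA_2\,\Phi(\ell;\sU_1\sU_2).
\]
The operator $\sA_1\sS_{12}\sA_1^{-1}$ multiplies $\ket{k,l}$ by $q^{2kl}$. So the right side is symmetric in the indices $1$ and $2$.

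\smallskip
(4) We have $\sA_1\sX_{21}\sA_1^{-1}=\mathsf Z^{-1}$. By Proposition \ref{prop:inversion}, the left side of (4) equals $\zeta_\inf\sS_{12}\gamma(\mathsf Z)\sA_1\sS_{21}$. Now
\[
 \gamma(\mathsf Z)=N^{-1/2}\mathfrak g^{-1}\sum_jq^{-j^2}\mathsf Z^j,\qquad
 \mathsf Z^j\ket{m,l}=q^{2jm-2jl-j^2}\ket{m,l+j}.
\]
Hence $\sS_{12}\gamma(\mathsf Z)\sA_1\sS_{21}\ket{k,l}$ equals
\[
 \nu N^{-1/2}\mathfrak g^{-1}\sum_{m,j}q^{-m^2-2km-2j^2+2jm-2j(l-k)}\ket{r,s},\qquad s=l-k+j,\quad r=m-s .
\]
The exponent is $-r^2-2lr-s^2-2ks$. So the sum is $\nu^{-2}\sA_1\sA_2\ket{l,k}$. The total scalar is $\zeta_\inf\nu^{-1}N^{-1/2}\mathfrak g^{-1}=\zeta_\inf\mathfrak g^{-2/3}=\zeta$. \qed

\end{document}
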